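\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\mis}{\overline{C}}

\title{Complements of maximum $\Delta$-edge-colorable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a multigraph with maximum degree $\Delta$ and chromatic index $\Delta+k$.
Mkrtchyan and Steffen conjectured that some maximum $\Delta$-edge-colorable subgraph of $G$ has a $k$-edge-colorable complement, and they proved this for simple graphs.
We prove the conjecture for all multigraphs with $k\geq 2$.
For $k=1$ we obtain a $2$-edge-colorable complement, and the conjecture remains open.
The analogous statement for maximum $t$-edge-colorable subgraphs is proved for every $t>\Delta$.
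\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed.
We write $\Delta=\Delta(G)$, $\mu(G)$ and $\chi'(G)$ for the maximum degree, the maximum multiplicity and the chromatic index of $G$.
For $X\subseteq V(G)$, an edge is \emph{inside} $X$ if both its ends are in $X$, and $\partial(X)$ is the set of edges between $X$ and $V(G)\setminus X$.
All edge-colorings, including partial ones, are proper.
The set of colors missing at a vertex $x$ under a coloring $\varphi$ is $\mis_\varphi(x)$, and $\mis_\varphi(X)=\bigcup_{x\in X}\mis_\varphi(x)$ is the set of colors \emph{missing in} $X$.
The set $X$ is \emph{elementary} if no color is missing at two of its vertices.
We recall the following classical bound.

\begin{theorem}[Vizing \cite{Vizing}]\label{Vizing}
Every graph $G$ satisfies $\chi'(G)\leq\Delta(G)+\mu(G)$.
\end{theorem}

Let $\nu_t(G)$ be the largest number of edges in a $t$-edge-colorable subgraph of $G$.
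A subgraph $H$ attaining this number is \emph{maximum $t$-edge-colorable}, and $G\setminus E(H)$ is its \emph{complement}.
The complement needs at least $\chi'(G)-t$ colors.
Mkrtchyan and Steffen \cite{MS} proved that in a simple graph some maximum $\Delta$-edge-colorable subgraph has a matching as its complement.
They proposed the following generalization.

\begin{conjecture}[\cite{MS}]\label{MSconj}
If $\chi'(G)=\Delta+k$, then some maximum $\Delta$-edge-colorable subgraph $H$ of $G$ satisfies $\chi'(G\setminus E(H))=k$.
\end{conjecture}

The closest earlier result is due to Cao, Jing, Luo, Mkrtchyan, Zhang and Zhao \cite{Cao}.
They showed that $H$ can be chosen with $\Delta(G\setminus E(H))\leq\mu(G)$, and they verified the conjecture when $k=\mu(G)\leq 2$.
They also treated a variant in which both parts are class I but neither has to be maximum. That result was recently extended by Chen and Cao \cite{ChenCao}.

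The first aim of this paper is to prove Conjecture \ref{MSconj} for every $k\geq2$, with no restriction on the multiplicity, and to prove it up to one color for $k=1$ (Theorem \ref{main}).
The second aim is to show that a single edge-coloring can contain maximum $t$-edge-colorable subgraphs for $t=\Delta$ and for all $t\geq\Delta+2$ (Theorem \ref{nested}).

Both results follow from a recoloring theorem which controls the sizes of the color classes (Theorem \ref{recolor}).
Its proof uses ideas developed for the Goldberg--Seymour conjecture.
Lemma \ref{tree} is a version of the theorem of Tashkinov \cite{Tashkinov}, which builds on the paths of Kierstead \cite{Kierstead}, and we choose a minimal counterexample as in the usual proof, see \cite{book}.
Stable colorings, pairs of reserved colors, and the uniqueness of two-colored paths through a tree come from Chen, Jing and Zang \cite{CJZ}.
Enlarging a tree along Kempe chains which return to it goes back to Asplund and McDonald \cite{AM} and Jing \cite{Jing}.
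The iteration in Lemma \ref{fork} is adapted from the treatment of exit paths by Chen, Hao, Yu and Zang \cite{CHYZ}; see also the earlier paper \cite{Jing}.
These arguments use arbitrary Kempe changes, which may shrink the large color classes.
We therefore prove everything we need, by a different induction which keeps track of the class sizes.

\section{Maximum $\Delta$-edge-colorable subgraphs: Recoloring}

For a partial edge-coloring $\varphi$, let $w_t(\varphi)$ be the total size of its $t$ largest color classes.
Throughout this section $K=\Delta+m$ with $m\geq2$, $\varphi_0$ is a partial $K$-edge-coloring of $G$, and $u,v$ are the ends of an uncolored edge.
We disregard all uncolored edges.
A \emph{coloring} is a $K$-edge-coloring of the edges colored by $\varphi_0$.
Thus every vertex misses at least $m$ colors, and each of $u,v$ misses at least $m+1$.
A coloring $\varphi$ is \emph{admissible} if $w_t(\varphi)\geq w_t(\varphi_0)$ for $\Delta\leq t\leq K$.

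\begin{theorem}\label{recolor}
Either some admissible coloring has a color missing at both $u$ and $v$, or there is a set $S\supseteq\{u,v\}$ of odd size with $K(|S|-1)/2$ colored edges inside it.
\end{theorem}

In the rest of the section we assume that the first alternative fails.

\subsection{Kempe chains and dense sets}

For each color missing at a vertex $x$ we attach to $x$ a \emph{stub}, that is, a half-edge of this color.
Stubs are not counted in the color classes.
The edges and stubs with colors $\alpha\neq\beta$ then form disjoint \emph{$\alpha$-$\beta$-chains}.
Each chain is an even cycle or an \emph{$\alpha$-$\beta$-path}, which has a stub at each end and may have just one vertex.
To \emph{switch} a chain is to interchange its two colors.
Switching a path with two $\alpha$-stubs enlarges the class of $\alpha$ by one and reduces that of $\beta$ by one.
Switching a cycle, or a path with stubs of both colors, changes no class size.

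A color is \emph{heavy} if fewer than $\Delta$ classes are larger than its class.
Among any $m+1$ colors there is a heavy one.

\begin{lemma}\label{sizes}
The following statements hold for an admissible coloring.
\begin{enumerate}
\item Let $\alpha$ be heavy, or let its class be at least as large as that of $\beta$. Switching any set of $\alpha$-$\beta$-paths, each of which has an $\alpha$-stub, gives an admissible coloring.
\item Switching a set of $\alpha$-$\beta$-paths gives the same multiset of class sizes as switching all the other $\alpha$-$\beta$-paths.
\item Let $\mathcal P$ be a set of $\alpha$-$\beta$-paths, each with an $\alpha$-stub, and let $Q\notin\mathcal P$ be an $\alpha$-$\beta$-path with a $\beta$-stub. An admissible coloring is obtained by switching some set of $\alpha$-$\beta$-paths which contains $Q$ and is disjoint from $\mathcal P$.
\item Let $T$ be elementary, and let $\alpha,\beta$ be missing in $T$ and absent from $\partial(T)$. Interchanging $\alpha$ and $\beta$ outside $T$ interchanges the sizes of their classes.
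\end{enumerate}
\end{lemma}

\begin{proof}
1. For $t\geq\Delta$ we can choose $t$ largest classes which include that of $\alpha$ or exclude that of $\beta$. Their total size does not decrease.

2. Up to switching cycles, the two colorings differ by renaming $\alpha$ and $\beta$.

3. If the class of $\beta$ is at least as large as that of $\alpha$, switch $Q$. Otherwise switch all paths not in $\mathcal P$, and use 1 and 2.

4. Both colors have $(|T|-1)/2$ edges inside $T$.
\end{proof}

Let $A$ be a set of colors.
A vertex set $S$ is \emph{$A$-dense} if $|S|$ is odd and each color of $A$ has $(|S|-1)/2$ edges inside $S$.
Equivalently, each color of $A$ occurs exactly once among the stubs in $S$ and the edges of $\partial(S)$.
A \emph{fork} from a vertex set $Y$ is a pair of edge-disjoint paths which start in $Y$ and end with two different stubs at vertices outside $Y$.
Its colors are those of its edges and of these two stubs.

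\begin{lemma}\label{dense}
The following statements hold for every coloring.
\begin{enumerate}
\item Let $S$ be $\{\alpha,\beta\}$-dense, with $\alpha$ missing in $S$. The $\alpha$-$\beta$-path which starts at the $\alpha$-stub of $S$ does not return to $S$ once it has left. Every other $\alpha$-$\beta$-chain meeting $S$ is a cycle inside $S$.
\item If two $A$-dense sets share a vertex which misses a color of $A$, then their union and their intersection are $A$-dense.
\item Let $Y$ be elementary, let $a\neq b$ be missing in $Y$, and let $\gamma$ not be missing in $Y$. Then $Y$ lies in an $\{a,b,\gamma\}$-dense set, or there is a fork from $Y$ with colors in $\{a,b,\gamma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This path uses both occurrences of $\alpha$ and $\beta$ among the stubs in $S$ and the edges of $\partial(S)$.

2. Let $z\in S\cap S'$ miss $\alpha\in A$. The $\alpha$-edges match $S-z$ and $S'-z$ perfectly, and hence also $(S\cap S')-z$. So $S\cap S'$ and $S\cup S'$ have odd size. For each color, the numbers of edges inside these two sets add up to at least the corresponding sum for $S$ and $S'$. For a color of $A$, both numbers are therefore as large as possible.

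3. Suppose there is no such fork. By Menger's theorem there is a set $S\supseteq Y$ such that the three colors together occur at most once among the edges of $\partial(S)$ and the stubs in $S\setminus Y$. Let $n_c$ count the $c$-edges in $\partial(S)$ and the $c$-stubs in $S$. Then $n_c\equiv|S|\pmod 2$, $n_a,n_b\geq1$ and $n_a+n_b+n_\gamma\leq3$. Hence $n_a=n_b=n_\gamma=1$.
\end{proof}

Suppose that $\alpha$ is missing in $X$ and that $X$ lies in an $\{\alpha,\delta\}$-dense set.
By Lemma \ref{dense}(2), one such set is contained in all the others.
We call it the \emph{$\{\alpha,\delta\}$-hull} of $X$.
It remains the hull under any recoloring which keeps the $\alpha$-edges and $\delta$-edges inside it and leaves $\alpha$ missing in $X$.

\subsection{Rigid sets and their extensions}

We consider triples $(X,D,\varphi)$, where $\varphi$ is admissible, $X$ is elementary, and $D$ is a set of colors not missing in $X$.
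We require that either $X=\{u\}$ and $D=\emptyset$, or $u,v\in X$ and $2|D|\leq|X|-2$.
An admissible coloring $\psi$ is \emph{stable} if, for each color in $\mis_\varphi(X)\cup D$, the edges of this color incident to $X$ are the same under $\psi$ and $\varphi$.
In particular, each vertex of $X$ misses the same colors under $\psi$ and $\varphi$.
The triple is \emph{rigid} if the following holds under every stable coloring.
\begin{itemize}
\item[(R)] If $\alpha$ is missing in $X$, and an $\alpha$-$\gamma$-path with a $\gamma$-stub meets $X$, then no other $\alpha$-$\gamma$-path meets $X$.
\end{itemize}
Clearly $(\{u\},\emptyset,\varphi_0)$ is rigid.
The colors missing in $X\cap\{u,v\}$ are the \emph{base colors}.
There are at least three of them, and at least six if $v\in X$.

An \emph{extension} of a rigid triple $(X,D,\varphi)$ consists of a vertex set $Z$, a color set $D'$ and a class $\mathcal C$ of colorings, of one of three kinds.
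\begin{itemize}
\item[(E0)] $X=\{u\}$ and $Z=\{u,v\}$.
\item[(E1)] $v\in X$ and $Z=X+y$, where $y\notin X$ is joined to $X$ by an edge whose color is missing in $X$.
\end{itemize}
In these two cases $D'=D$, and $\mathcal C$ is the class of stable colorings.
\begin{itemize}
\item[(E2)] $v\in X$ and $Z=X\cup S$, where $u,v\in S$ and $|S\setminus X|\geq2$. The set $S$ is $\{\alpha_0,\delta\}$-dense for a base color $\alpha_0$ and a color $\delta$ not missing in $X$. Here $D'=D\cup\{\delta\}$, and $\mathcal C$ consists of the stable colorings with the same $\alpha_0$-edges and $\delta$-edges inside $S$ as $\varphi$. We require that, under every coloring in $\mathcal C$ and for every base color $b$, the set $S$ lies in an $\{\alpha_0,b,\delta\}$-dense set.
\end{itemize}
Our first goal is to show that extensions preserve rigidity.
Fix an extension.
For (E0) and (E1), all references to $\alpha_0$ and $\delta$ below are to be ignored.

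For each $\varepsilon\in D'$ we \emph{reserve} two colors missing in $X$, using no color twice.
For $\delta$ we take base colors other than $\alpha_0$, and for the other members of $D'$ we take colors which are not base colors.
At least $4|D|$ colors missing in $X$ are not base colors.
So the reservation is possible, and it can be made to avoid any two prescribed colors.
At least three base colors are neither reserved nor equal to $\alpha_0$, and we call them \emph{free}.
A color is \emph{plain} if it is not in $D'\cup\{\alpha_0\}$.

A pair of colors is \emph{safe} if its members can be named $\alpha,\gamma$ so that one of the following holds.
\begin{itemize}
\item[(S1)] $\alpha$ is missing in $X$, and $\alpha,\gamma\notin\{\alpha_0,\delta\}$.
\item[(S2)] $\alpha$ is a base color other than $\alpha_0$, and $\gamma\in\{\alpha_0,\delta\}$.
\item[(S3)] Both colors are plain, and neither is missing in $X$.
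\end{itemize}
Any two plain colors form a safe pair.
So does a free color with any other color, and so does a color of $D'$ with a color reserved for it.

\begin{lemma}\label{safe}
Let $\psi\in\mathcal C$, and let $\alpha,\gamma$ satisfy one of (S1)--(S3).
Let $P$ be an $\alpha$-$\gamma$-path with an $\alpha$-stub, and assume that this stub is in $X$ if $\alpha$ is missing in $X$.
\begin{enumerate}
\item If $Q\neq P$ is an $\alpha$-$\gamma$-path with a $\gamma$-stub, then a coloring in $\mathcal C$ is obtained by switching some set of $\alpha$-$\gamma$-paths which contains $Q$ but not $P$.
\item If $P$ has a $\gamma$-stub, then switching all other $\alpha$-$\gamma$-paths gives a coloring in $\mathcal C$. If $\alpha$ is missing in $X$, these paths avoid $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be $X$, $Z$ or $\emptyset$ in the cases (S1), (S2) and (S3), respectively.
Any admissible coloring obtained by switching $\alpha$-$\gamma$-paths which avoid $W$ belongs to $\mathcal C$.
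In case (S2), Lemma \ref{dense}(1) shows that $P$ is the only $\alpha$-$\gamma$-path meeting $S$.
So in every case (R) implies that, if a path with a $\gamma$-stub meets $W$, then it is $P$ and no other path meets $W$.
Statement 1 now follows from Lemma \ref{sizes}(3), where $\mathcal P$ consists of $P$ and the paths meeting $W$.
Statement 2 follows from Lemma \ref{sizes}(2).
\end{proof}

\begin{lemma}\label{Zelem}
The set $Z$ is elementary under every coloring in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $\alpha$ be free. We first show that no $y\in Z\setminus X$ misses $\alpha$.
For (E0) this is our standing assumption.
For (E2) it holds because $S$ lies in an $\{\alpha\}$-dense set and contains $u$ and $v$.
For (E1), let $\sigma$ be the color of the edge which joins $y$ to $X$, and suppose that $y$ misses $\alpha$.
By (R) only one $\alpha$-$\sigma$-path meets $X$.
It would have two stubs in $X$ and a third at $y$, which is impossible.

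Now let $y\in Z\setminus X$ miss $\gamma$, and let $P$ be the $\alpha$-$\gamma$-path through the $\alpha$-stub of $X$.
The $\gamma$-stub of $y$ is on $P$, since otherwise Lemma \ref{safe}(1) would make $y$ miss $\alpha$.
By (R), a $\gamma$-stub in $X$ would also be on $P$.
Thus all $\gamma$-stubs in $Z$ are on $P$, and there is only one.
\end{proof}

A color is \emph{available} in a set $T\supseteq Z$ if it is missing in $T$ and, in case it is reserved for $\varepsilon$, the color $\varepsilon$ is also missing in $T$.
A \emph{tree} is a sequence $(e_1,y_1,\dots,e_p,y_p)$, $p\geq0$, with the following property.
If $T_i=Z\cup\{y_1,\dots,y_i\}$, then $e_i$ joins $T_{i-1}$ to $y_i\notin T_{i-1}$, and its color is available in $T_{i-1}$.
We also use $T_i$ for the tree formed by the first $i$ steps.

\begin{lemma}\label{tree}
Under every coloring in $\mathcal C$, every tree is elementary.
\end{lemma}

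\begin{proof}
The \emph{type} of a tree is the least $j\geq1$ such that $e_i$ is incident to $y_{i-1}$ for all $i>j$.
Among the counterexamples under all colorings in $\mathcal C$, choose one with minimum type $j$, and then with minimum $p$.
By Lemma \ref{Zelem} we have $p\geq1$, and $T_{p-1}$ is elementary.

We consider only colorings in $\mathcal C$ under which $T_{p-1}$ is a tree whose vertices miss the same colors as at the start.
The \emph{level} of a color missing in $T_{p-1}$ is the least $i<p$ such that it is available in $T_i$, or $p-1$ if there is no such $i$.
A color of level $i$ does not occur on $e_1,\dots,e_i$.

\medskip\noindent
\emph{Claim 1. If the colors of a safe pair have level at most $i<p$ and do not occur on $e_1,\dots,e_i$, then a path in these colors joins their stubs in $T_{p-1}$.}

If both stubs are in $X$, use (R).
Otherwise let $h\leq i$ be minimum such that both are in $T_h$.
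Name the colors $\alpha,\gamma$ so that the $\gamma$-stub is at a vertex $y\notin X$, with $y=y_h$ if $h>0$.
If the stubs are on different paths, then Lemma \ref{safe}(1) turns the $\gamma$-stub into an $\alpha$-stub.
It changes no other stub in $T_h$ and none of $e_1,\dots,e_h$.
Then $T_h$ is a tree which is not elementary, contrary to Lemma \ref{Zelem} or to minimality.

\medskip\noindent
\emph{Claim 2. If $j\geq2$ and $\alpha,\gamma$ have level at most $j-2$, then the only $\alpha$-$\gamma$-path meeting $T_{j-1}$ is one which joins their stubs in $T_{j-1}$.}

Otherwise some $\alpha$-$\gamma$-path meets $T_{j-1}$ and has a stub outside it.
Follow the path from that stub to the first vertex $z\in T_{j-1}$.
Append this segment to $T_{j-1}$ if $z=y_{j-1}$, and to $T_{j-2}$ if not.
The result is a counterexample of type less than $j$.

\medskip
We call the following sets of colors \emph{groups}:
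\begin{itemize}
\item for $0\leq i<p$, the set $N_i$ of plain colors of level at most $i$ which do not occur on $e_1,\dots,e_i$ in the current coloring;
\item if $j\geq2$, the set $L$ of all plain colors of level at most $j-2$;
\item each color of $D'$ missing in $T_{p-1}$, together with its two reserved colors;
\item $\alpha_0$ together with the free colors.
\end{itemize}
Groups of the last two kinds are \emph{small}. All colors of a small group have the same level.

Any two colors of a group form a safe pair, and by the claims a path joins their stubs in $T_{p-1}$.
To \emph{exchange} them is to switch all other paths in these two colors.
By Lemma \ref{safe}(2) the new coloring is in $\mathcal C$, and the stubs in $T_{p-1}$ are unchanged.
An exchange in $N_i$, or in a small group of level $i$, does not change $e_1,\dots,e_i$.
By Claim 2, an exchange in $L$ does not change $e_1,\dots,e_j$.
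Both colors are available for the later edges of $T_{p-1}$, so $T_{p-1}$ remains a tree.

We follow two colors, both missing in $T_{p-1}$: a color $\theta$ missing at $y_p$, and the color $\sigma$ of $e_p$.
Exchanging $\theta$ with $\theta'\neq\sigma$ replaces $\theta$ by $\theta'$ and keeps $\sigma$.
Exchanging $\theta$ with $\sigma$ reverses their roles.
Hence, if $\theta$ and $\sigma$ are in one group, then we can move $(\theta,\sigma)$ to any ordered pair $(a,b)$ of distinct colors of that group, by exchanges which each involve $a$ or $b$.
Each of the following moves can be made with both colors.
It can also be made with $\theta$ alone, keeping $\sigma$, as long as the two colors do not come to lie in a common group.

There are at least $2i+5$ plain colors of level at most $i$.
Indeed, there are three free colors, and each of the at least $i+1$ vertices of $T_i\setminus X$ misses two colors, which are plain or have reserved colors of the same level.
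Consequently $N_{i+1}$ shares two colors with $N_i$, and $L$ shares two colors with $N_{j-1}$.
A small group of level $i$ also shares two colors with $N_i$.
Using the shared colors, we can move from $N_{i+1}$ to $N_i$, from $L$ to $N_{j-1}$, and in both directions between a small group of level $i$ and $N_i$.

\medskip\noindent
\emph{Claim 3. From $N_i$ with $i=0$ or $i\geq j$, and from $L$ with $i=j-1$, we can move to plain colors which do not occur on $e_1,\dots,e_{i+1}$.}

For $L$, the count above gives two colors of $L$ not on $e_1,\dots,e_j$, and moving to them does not change these edges.
For $N_i$, let $x$ be the end of $e_{i+1}$ in $T_i$.
If $x\in X$, then $i=0$, and we move to free colors different from the color of $e_1$.
By Lemma \ref{safe}(2), this does not change $e_1$.
Otherwise $x$ misses two colors $\beta_1,\beta_2$ of level $i$, each of which is plain or in $D'$.
Neither of them can occur on $e_{i+1}$.

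To move $\theta$ alone, move it to $\beta_1$, passing through a reserved color if $\beta_1\in D'$.
In that case go on to a color reserved for $\beta_1$ which is not on $e_{i+1}$ at this moment.
This last exchange does not change $e_{i+1}$.
To move both colors we distinguish two cases.

Case 1: One of $\beta_1,\beta_2$ is plain, say $\beta_2$.
Move $\sigma$ to $\beta_2$ within $N_i$, and then move $\theta$ as just described.

Case 2: $\beta_1,\beta_2\in D'$.
We may assume $\beta_2\neq\delta$.
Then $\beta_2$ and the four colors reserved for $\beta_1,\beta_2$ have level $i$ and are pairwise safe, so these five colors can be used as a group.
Move $\theta$ and $\sigma$ into this group, and move $\sigma$ to $\beta_2$.
Move $\theta$ through $\beta_1$ as described.
Now both colors are in this group, and neither is on $e_{i+1}$.
Finally move them to two of the four reserved colors which are not on $e_{i+1}$.
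This proves Claim 3.

\medskip
Note that $N_0,\dots,N_{j-2}\subseteq L$.
The moves above therefore lead from every group to $N_0$, and from $N_0$ to every group.
The color $\sigma$ is in a small group, or it is in $N_i$ where $i$ is its level.
So by moving $\theta$ alone we reach a coloring in which $\theta$ and $\sigma$ are in a common group.
Move both to $N_0$, and apply Claim 3 for $i=j-1,j,\dots,p-1$.
At the end $\sigma$ does not occur on $e_p$, which contradicts its definition.
\end{proof}

\subsection{Forks and exits}

The next lemma is used in two situations, so we state it without reference to an extension.
Let $\psi$ be admissible, let $u\in X\subseteq Z$ and $v\in Z$, and let $R$ be a set of at most $|Z|-2$ colors missing in $X$.
An \emph{$R$-tree} from $Z$ is defined like a tree, except that the color of $e_i$ has to be missing in $T_{i-1}$ and not in $R$.
An admissible coloring is \emph{near} $\psi$ if it agrees with $\psi$ on all edges incident to $X$ and on all edges inside $Z$.
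We assume the following.
\begin{itemize}
\item[(T)] Under every coloring near $\psi$, every $R$-tree from $Z$ is elementary.
\end{itemize}
Let $T$ be a maximal $R$-tree.
Then no color of $\mis_\psi(T)\setminus R$ occurs on $\partial(T)$.
Let $\alpha$ be such a color, and let $\gamma$ not be missing in $T$.
A \emph{$\gamma$-exit at $x$} is a segment of an $\alpha$-$\gamma$-path $Q$ which runs from $x\in T$ to a stub outside $T$ and meets $T$ only in $x$.
It is \emph{good} if this stub has color $\gamma$, or if $Q$ has two $\alpha$-stubs and switching $Q$ gives an admissible coloring.

\begin{lemma}\label{fork}
Assume (T). Let $T$ be a maximal $R$-tree under $\psi$ with initial part $T_i$, and let $\gamma$ not be missing in $T$.
Let $J$ be a fork from $T_i$ which has at most three colors other than $\gamma$, all of them in $\mis_\psi(T_i)\setminus R$.
Let $x\in T\setminus X$ miss a color which is not on $J$, and let $x\notin T_{i-1}$ if $i>0$.
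Then there is no good $\gamma$-exit at $x$.
\end{lemma}

\begin{proof}
Suppose there is one.
Let $P$ be the shortest initial part of $T$ which contains $x$. It contains $T_i$.
If $P=\{u,v\}$, then $x=v$ and $R=\emptyset$, and we add to $P$ an edge at $v$ whose color is missing at $u$.
Now $P$ is an $R$-tree with at least three vertices, all in $T$, and the following statements hold.
\begin{itemize}
\item[(a)] $T$ has a good $\gamma$-exit at $x\in P\setminus X$.
\item[(b)] $J$ is a fork from $P$, and its colors other than $\gamma$ are in $\mis_\psi(P)\setminus R$.
\item[(c)] At least $m+2$ colors of $\mis_\psi(P)\setminus R$ are not on $J$. One of them, say $\beta$, is missing at $x$ and is not on an edge of the tree $P$.
\end{itemize}
For the count in (c), note that $(m|P|+2)-(|P|-2)-3\geq3m-2\geq m+2$.
Among all choices of a coloring near $\psi$ and of $T,P,\gamma,x,J$ which satisfy (a)--(c), take one with $|P|$ maximum.
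Here $J$ may have any number of colors.
We again call the coloring $\psi$.
Since $T$ is elementary, the stubs of $J$ are outside $T$.

Let the exit have colors $\alpha$ and $\gamma$.
If $\alpha\neq\beta$, interchange $\alpha$ and $\beta$ outside $T$.
The exit and the $\beta$-stub of $x$ now form a $\beta$-$\gamma$-path. Switch it, and call the result $\psi_1$.
This coloring is admissible by Lemma \ref{sizes}(4) and the definition of a good exit, and it is near $\psi$.
No edge inside $T$ has changed, and the only change of a stub in $T$ is that $x$ misses $\gamma$ instead of $\beta$.
So $P$ is still an $R$-tree.
Exactly one edge of $\partial(T)$ has color $\beta$, and it is incident to $x$.
The fork $J$ has gained no colors other than $\beta$ and $\gamma$, and it has no $\beta$-edge inside $T$.

Among the colors counted in (c), choose $\alpha'\neq\beta$ which is heavy under $\psi_1$.
The set $T$ is $\{\alpha',\beta\}$-dense.
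By Lemma \ref{dense}(1), exactly one $\alpha'$-$\beta$-path $Q$ meets $T$.
It leaves $T$ at $x$ and does not return. Let $Q'$ be its segment from $x$ onwards.
Switch all $\alpha'$-$\beta$-chains disjoint from $T$, and call the result $\psi_2$.
By Lemma \ref{sizes}(1) and (2), $\psi_2$ is admissible, and it stays admissible if $Q$ is switched.
It is near $\psi$.
Since $\alpha'$ was not on $J$, all $\beta$-edges of $J$ now lie on $Q'$.
All other colors of $J$ are in $\mis_{\psi_2}(P)\setminus R$.

Extend $P$ to a maximal $R$-tree $T'$ under $\psi_2$. It is elementary by (T).
If $\beta$ were missing in $T'$, then $J$ would lie in $T'$, and both its stubs would have color $\beta$, which is impossible.
Hence $\beta$ is not missing in $T'$, and both stubs of $J$ are outside $T'$.
So $J$ has two edges in $\partial(T')$.
They have color $\beta$, and therefore they lie on $Q'$.
At most one of them is incident to $x$.
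Thus the last vertex $x'$ of $Q'$ in $T'$ is different from $x$, and so $x'\notin P$.
The rest of $Q'$ is a good $\beta$-exit at $x'$.

Let $P'$ be the initial part of $T'$ which ends with $x'$.
The colors missing at $x'$ are not in $R$, not on $J$, and not on the edges of the tree $P'$.
There are at least $m$ of them, and at least $m$ of the colors counted in (c) differ from $\beta$ and $\alpha'$.
Since $2m\geq m+2$, statements (a)--(c) hold for $\psi_2$ and $T',P',\beta,x',J$.
This contradicts the maximality of $|P|$.
\end{proof}

\begin{lemma}\label{rigid}
Let $Z,D',\mathcal C$ be an extension of a rigid triple $(X,D,\varphi)$.
Then $(Z,D'\setminus\mis_\psi(Z),\psi)$ is rigid for every $\psi\in\mathcal C$.
\end{lemma}

\begin{proof}
The set $Z$ is elementary, $2|D'|\leq|Z|-2$, and the stable colorings of the new triple are in $\mathcal C$.
So it suffices to prove (R) for $Z$ under every coloring in $\mathcal C$.
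Suppose that $\theta$ is missing in $Z$ and that two $\theta$-$\gamma$-paths meet $Z$, one of them with a $\gamma$-stub.
Choose the reserved colors different from $\theta$ and $\gamma$, and let $R$ be the set of reserved colors.
By Lemma \ref{tree}, (T) holds for every coloring in $\mathcal C$.

Let $T$ be a maximal $R$-tree.
The color $\gamma$ is not missing in $T$, since otherwise both paths and their four stubs would lie in $T$.
Thus at least three of these stubs are outside $T$, including a $\gamma$-stub, and each of them ends an exit.
Let $\alpha$ be free, and interchange $\alpha$ and $\theta$ outside $T$ if they differ.
The exits now have colors $\alpha$ and $\gamma$.
Let $P$ be the $\alpha$-$\gamma$-path through the $\alpha$-stub of $X$.
It contains only one exit, so some other $\alpha$-$\gamma$-path meets $T$.

Case 1: Some $\alpha$-$\gamma$-path $Q\neq P$ with a $\gamma$-stub meets $T$.
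Let $i$ be minimum such that $Q$ meets $T_i$.

Case 2: There is no such path.
Then $P$ has a $\gamma$-stub.
Let $i$ be minimum such that some $\alpha$-$\gamma$-path $Q\neq P$ meets $T_i$.
Switch all $\alpha$-$\gamma$-paths except $P$.
By Lemma \ref{safe}(2) the new coloring is in $\mathcal C$.
The stubs in $T$ are unchanged, and so are $e_1,\dots,e_i$, because each of them has an end in $T_{i-1}$.
Now $Q$ has a $\gamma$-stub.

In both cases $T_i$ is an $R$-tree, $Q$ avoids $X$ by (R), and $Q$ avoids $T_{i-1}$ if $i>0$.
Extend $T_i$ to a maximal $R$-tree $T'$. As before, $\gamma$ is not missing in $T'$.
The path $P$ and a segment of $Q$ form a fork from $T_i$ with colors $\alpha$ and $\gamma$.
The $\gamma$-stub of $Q$ ends a good exit of $T'$, at a vertex which misses neither $\alpha$ nor $\gamma$.
This contradicts Lemma \ref{fork}.
\end{proof}

Repeated extensions of kind (E1) give the following.

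\begin{corollary}\label{closure}
If $(Y,D,\psi)$ is rigid and $v\in Y$, then every $\emptyset$-tree from $Y$ is elementary under $\psi$.
\end{corollary}

\subsection{Firm sets}

A rigid triple $(X,D,\varphi)$ with $v\in X$ is \emph{firm} if, under every stable coloring, $X$ lies in an $\{a,b,\gamma\}$-dense set for any two base colors $a,b$ and any color $\gamma$.

Let the triple be firm, let $\alpha_0$ be a base color, and let $\delta$ not be missing in $X$.
Then the $\{\alpha_0,\delta\}$-hull $S$ of $X$ exists.
Under every stable coloring with the same $\alpha_0$-edges and $\delta$-edges inside $S$, it is still the hull, and so it lies in every $\{\alpha_0,b,\delta\}$-dense set containing $X$.
Hence, if $|S\setminus X|\geq2$, then $S$ gives an extension of kind (E2).
We call it a \emph{hull extension}.

\begin{lemma}\label{firm}
Let $(X,D,\varphi)$ be firm, or let $X=\{u\}$.
Let $Y,D',\mathcal C$ be an extension of kind (E0) or (E1), or a hull extension.
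Then $(Y,D'\setminus\mis_\varphi(Y),\varphi)$ is firm.
\end{lemma}

\begin{proof}
The triple is rigid by Lemma \ref{rigid}.
Suppose that under some $\psi\in\mathcal C$ no $\{a,b,\gamma\}$-dense set contains $Y$, where $a\neq b$ are missing in $\{u,v\}$.
Let $T$ be a maximal $\emptyset$-tree from $Y$.
It is elementary by Corollary \ref{closure}, and hence $\mis_\psi(T)$-dense.
So $\gamma$ is not missing in $T$.
By Lemma \ref{dense}(3) there is a fork $J$ from $Y$ with colors in $\{a,b,\gamma\}$.

Choose a color $\alpha\notin\{a,b\}$ missing in $X\cap\{u,v\}$.
For a hull extension, choose it so that $\alpha=\alpha_0$ if and only if $\gamma=\delta$.
This is possible: if $\gamma=\delta$ and $\alpha_0\in\{a,b\}$, then the $\{a,b,\gamma\}$-dense set which contains $X$ by firmness would contain the hull $Y$.
At least $2m\geq m+1$ colors other than $a,b$ are missing in $T$, so one of them is heavy.
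Interchanging it with $\alpha$ outside $T$ if necessary, we may assume that $\alpha$ is heavy.
This does not affect $J$.

Let $S'$ be the $\{\alpha,\gamma\}$-hull of $X$, which is $\{u\}$ if $X=\{u\}$.
Let $Q$ be the unique $\alpha$-$\gamma$-path meeting $S'$.
Switch all $\alpha$-$\gamma$-chains disjoint from $S'$, and call the result $\psi'$.
By Lemma \ref{sizes}(1) and (2), $\psi'$ is admissible, and it stays admissible if $Q$ is switched.
Moreover $\psi'\in\mathcal C$, because in a hull extension either $S'=Y$ or $\{\alpha,\gamma\}\cap\{\alpha_0,\delta\}=\emptyset$.
Under $\psi'$ the colors of $J$ are in $\{a,b,\alpha,\gamma\}$, and every $\gamma$-edge of $J$ is inside $S'$ or on $Q$.

Put $Z=Y\cup S'$. We verify (T) for $\psi'$, $X$, $Z$ and $R=\emptyset$.
Let $\pi$ be near $\psi'$.
Then $\pi\in\mathcal C$, and $S'$ is the $\{\alpha,\gamma\}$-hull of $X$ under $\pi$.
By Lemma \ref{rigid} and Corollary \ref{closure}, a maximal $\emptyset$-tree $T^*$ from $Y$ under $\pi$ is elementary.

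Case 1: $|Z\setminus Y|\leq1$, or $\gamma$ is missing in $Y$ under $\pi$.
A single vertex of $Z\setminus Y$ is joined to $Y$ by an $\alpha$-edge.
If $\gamma$ is missing in $Y$, then $T^*$ is $\{\alpha,\gamma\}$-dense and contains the hull $S'$.
So $Z\subseteq T^*$, and every $\emptyset$-tree from $Z$ lies in $T^*$.

Case 2: $|Z\setminus Y|\geq2$, and $\gamma$ is not missing in $Y$ under $\pi$.
Then $S'$, with the colors $\alpha$ and $\gamma$, gives an extension of kind (E2) of $(Y,D'\setminus\mis_\pi(Y),\pi)$.
Indeed, each coloring in the class of this extension is stable for the firm triple $(X,D,\varphi)$ and has $S'$ as the hull of $X$.
By Lemma \ref{rigid} and Corollary \ref{closure}, every $\emptyset$-tree from $Z$ is elementary.

Thus (T) holds.
Let $T'$ be a maximal $\emptyset$-tree from $Z$ under $\psi'$.
If $\gamma$ were missing in $T'$, then $J$ would lie in $T'$ and would have two $\gamma$-stubs, which is impossible.
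So $\gamma$ is not missing in $T'$, and the stubs of $J$ are outside $T'$.
Hence $J$ is a fork from $Z$ with two edges in $\partial(T')$.
These edges have color $\gamma$ and lie on $Q$.
By Lemma \ref{dense}(1), at most one of them is incident to $S'$, and the last vertex $x$ of $Q$ in $T'$ is outside $S'$.
The rest of $Q$ is a good $\gamma$-exit at $x\notin X$.

The vertex $x$ misses neither $\alpha$ nor $\gamma$.
If $x\neq v$, it misses neither $a$ nor $b$, and if $x=v$, it misses at least three colors.
So $x$ misses a color which is not on $J$.
This contradicts Lemma \ref{fork} with $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recolor}]
By Lemma \ref{firm}, the triple $(\{u,v\},\emptyset,\varphi_0)$ is firm.
Choose a firm triple $(X,D,\varphi)$ with $|X|$ maximum.
By the same lemma it has no extension of kind (E1).
So $|X|$ is odd and $X$ is $\mis_\varphi(X)$-dense.
Let $\delta$ be any other color, let $\alpha_0$ be a base color, and let $S$ be the $\{\alpha_0,\delta\}$-hull of $X$.
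Then $|S\setminus X|$ is even, and there is no hull extension, so $S=X$.
Thus each of the $K$ colors has $(|X|-1)/2$ edges inside $X$.
\end{proof}

\section{Maximum $\Delta$-edge-colorable subgraphs: Complements}

\begin{theorem}\label{main}
Let $G$ be a graph with $\chi'(G)=\Delta+k$.
If $k\geq2$, then $G$ has a maximum $\Delta$-edge-colorable subgraph $H$ with $\chi'(G\setminus E(H))=k$.
If $k=1$, then it has one with $\chi'(G\setminus E(H))\leq2$.
\end{theorem}

\begin{proof}
Let $K=\Delta+\max\{k,2\}$.
Color a maximum $\Delta$-edge-colorable subgraph with $\Delta$ colors, and regard this as a partial $K$-edge-coloring of $G$.
Apply Theorem \ref{recolor} to an uncolored edge.
The second alternative would give an odd set $S$ with more than $K(|S|-1)/2$ edges of $G$ inside it, contrary to $\chi'(G)\leq K$.
So the edge can be colored without decreasing $w_\Delta$.
Repeating this, we obtain a $K$-edge-coloring $\varphi$ of $G$ with $w_\Delta(\varphi)\geq\nu_\Delta(G)$.
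Its $\Delta$ largest classes form a maximum $\Delta$-edge-colorable subgraph $H$, and $k\leq\chi'(G\setminus E(H))\leq K-\Delta$.
\end{proof}

Following \cite{MS}, let $r_e(G)=|E(G)|-\nu_\Delta(G)$, and let $r'_e(G)$ be the least total size of $\chi'(G)-\Delta$ classes of a $\chi'(G)$-edge-coloring.
The first part of Theorem \ref{main} can be restated as follows.

\begin{corollary}
If $\chi'(G)\geq\Delta+2$, then $r_e(G)=r'_e(G)$.
\end{corollary}

Next, the bound $\mu(G)$ of \cite{Cao} on the maximum degree of the complement holds even for its chromatic index.

\begin{corollary}
Every graph $G$ has a maximum $\Delta$-edge-colorable subgraph $H$ with $\chi'(G\setminus E(H))\leq\mu(G)$.
\end{corollary}

\begin{proof}
For simple graphs this is the theorem of \cite{MS} quoted in the introduction.
For $\mu(G)\geq2$ it follows from Theorems \ref{Vizing} and \ref{main}.
\end{proof}

\subsection{More than $\Delta$ colors}

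\begin{theorem}\label{nested}
Let $K=\max\{\chi'(G),\Delta+2\}$ and $s\in\{\Delta,\Delta+1\}$.
Then $G$ has a $K$-edge-coloring whose $t$ largest classes form a maximum $t$-edge-colorable subgraph for $t=s$ and for all $t$ with $\Delta+2\leq t\leq K$.
\end{theorem}

\begin{proof}
Start with an $s$-edge-coloring of a maximum $s$-edge-colorable subgraph.
For $t=\Delta+2,\dots,K$ in turn, use Theorem \ref{recolor} with $t$ colors to color further edges, as long as its first alternative holds for some uncolored edge.
This decreases none of $w_\Delta,\dots,w_t$.

At the end of stage $t$, every uncolored edge is inside a set which is $\{1,\dots,t\}$-dense.
Every vertex misses a color, so by Lemma \ref{dense}(2) the maximal sets of this kind are pairwise disjoint.
Inside each of them, no $t$-edge-colorable subgraph has more edges than the colored one, and all remaining edges of $G$ are colored.
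Hence $w_t=\nu_t(G)$, and this stays true in the later stages.
After stage $K$ all edges are colored, since $\nu_K(G)=|E(G)|$.
\end{proof}

\begin{corollary}\label{larger}
If $\Delta<t\leq\chi'(G)$, then $G$ has a maximum $t$-edge-colorable subgraph whose complement has chromatic index $\chi'(G)-t$.
\end{corollary}

\begin{proof}
This is trivial for $t=\chi'(G)$.
Otherwise $\chi'(G)\geq\Delta+2$, and we apply Theorem \ref{nested} with $s=\Delta+1$.
\end{proof}

\section{Discussion and a Conjecture}

Corollary \ref{larger} does not extend to all positive $t$.
Take a triangle whose edges have multiplicity $5$, and attach a pendant edge to each vertex.
This graph has $\Delta=11$ and chromatic index $15$.
Its only maximum matching consists of the three pendant edges, and the complement of this matching still needs $15$ colors.

For $t\geq\Delta$, Theorem \ref{main} and Corollary \ref{larger} determine the least chromatic index of the complement of a maximum $t$-edge-colorable subgraph, except when $t=\Delta$ and $\chi'(G)=\Delta+1$.
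This is the case $k=1$ of Conjecture \ref{MSconj}, which we have not settled.
With $\Delta+1$ colors a vertex may miss only one color, whereas Claim 3 in the proof of Lemma \ref{tree} needs two, one for $\theta$ and one for $\sigma$.
Theorem \ref{nested} suggests the following strengthening of Conjecture \ref{MSconj}.

\begin{conjecture}
Every graph $G$ has a $\chi'(G)$-edge-coloring whose $t$ largest classes form a maximum $t$-edge-colorable subgraph for all $t$ with $\Delta\leq t\leq\chi'(G)$.
\end{conjecture}

\end{document}
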